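# Buchdahl transformations along twisting Killing vectors: Regular doubly rotating black holes in vacuum and double copy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Myers-Perry-Levi-Civita black holes of Barrientos, Cisterna, Hassaine and Oliva require one rotation parameter to vanish, and they have a naked singularity on an axis. We determine in every dimension $d\ge4$ when the first restriction can be lifted. A Myers-Perry metric has a Buchdahl reciprocal along a $k$-dimensional space of rotations if and only if those rotations carry no spin or $d=k+4$. We give the resulting metrics explicitly for $d=5,6,7$, with all rotation parameters nonzero. In five dimensions we also remove the singularity. We obtain vacuum black holes with two independent angular momenta and an $S^3$ horizon, which are analytic on and outside the horizon and have a globally hyperbolic exterior. Unlike in the known five-dimensional swirling geometries, their curvature decays in every direction, and no causal geodesic reaches infinity in finite affine parameter. Another choice of Killing vector gives a doubly rotating, generically algebraically general Kerr-Schild metric with an exact single copy.

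## I. Introduction

Symmetries of the dimensionally reduced Einstein equations are among the few systematic sources of exact solutions. One of the oldest is due to Buchdahl [1]. If $g_{d-1}+N\,dz^2$ is a $d$-dimensional vacuum metric independent of $z$, then so is its reciprocal

$$
N^{\frac{2}{d-3}}\,g_{d-1}+N^{-1}dz^2. \tag{1.1}
$$

The Killing vector $\partial_z$ must be hypersurface orthogonal, that is, free of twist.

Barrientos, Cisterna, Hassaine and Oliva [2] applied (1.1) along an azimuthal direction. They recovered the Schwarzschild-Levi-Civita metric [3], and from the Myers-Perry (MP) solution [4] they constructed the Myers-Perry-Levi-Civita (MPLC) black holes. These have a Kerr-Schild form, and single copies were found for $d=4,5$. The construction has two limitations: the seed cannot spin in the chosen plane, and the axis of that plane becomes singular.

Later work on rotation has used the Ehlers group. In four dimensions, inversion of the Ernst potential gives the Kerr-Levi-Civita metric [5], extended in [6]. There rotation cures the axis, but the Kerr-Schild form is lost. In five dimensions, Maison's $SL(3,\mathbb R)$ [7] gives swirling MP black holes [8,9]. Their backgrounds have unbounded curvature far along the axes, as do the swirling MP solutions analyzed in [8]. Ref. [9] also exhibits causal geodesics of the background that reach this singular end in finite affine parameter. A recent extension of Buchdahl's construction to sigma models [10] retains hypersurface orthogonality.

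Here we drop that assumption and obtain the following results.

1. A classification of the rotational subspaces along which an MP metric has a reciprocal, for all $d\geq 4$.
2. A family of doubly rotating five-dimensional reciprocals with no singularity on or outside the horizon, including at infinity. The rotating five-dimensional MPLC metric is a limit of this family.
3. A doubly rotating Kerr-Schild reciprocal with its single copy, and the single copy of the MPLC metrics in every dimension.
4. Explicit reciprocals of the fully rotating MP metrics in $d=6,7$.

The tool behind the existence statements is not new. It is the electric-magnetic duality of Kaluza-Klein theory in four dimensions [11,12]. When the reduction is along the Hopf vector of the five-dimensional MP metric, the seed is a limit of the Rasheed-Larsen black holes [11,13,14], whose duals are known. We claim no novelty for that subcase. We have not found the metrics for a general Killing vector, or the properties proved here, in the literature.

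Section II recalls the seed and the MPLC metrics. Section III extends Buchdahl's theorem and proves the classification. Section IV treats five dimensions, and Section V treats six and seven. Section VI discusses the scope of the results.

## II. Revisiting the Myers-Perry-Levi-Civita black hole

Let $n=\lfloor (d-1)/2\rfloor$, $y=(t,\varphi_1,\dots,\varphi_n)$ and $\sum\mu_i^2=1$. For even $d$ there is an extra direction cosine $\mu_0$, with $a_0=0$ and no azimuth. For $M>0$ the MP metric is $g=\mathcal G_{ab}dy^ady^b+\gamma$, where

$$
\mathcal G=\mathcal G_0+H\lambda\lambda^T,\quad \mathcal G_0={\rm diag}(-1,R_i\mu_i^2),\quad \lambda=(1,-a_i\mu_i^2),\quad \gamma=\frac{r^2f\,dr^2}{1-h}+\sum R_i\,d\mu_i^2, \tag{2.1}
$$

$$
R_i=r^2+a_i^2,\qquad f=\sum\frac{\mu_i^2}{R_i},\qquad h=Mr^{3-d}\prod_{i=1}^n\frac{r^2}{R_i},\qquad H=\frac{h}{r^2f}.
$$

The exterior is the region beyond the largest root $r_+$ of $h=1$, or $r>0$ if there is no root. The vector $m=(1,a_i/R_i)$ satisfies

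$$
\lambda\cdot m=r^2f,\qquad \mathcal Gm=-(1-h)\lambda,\qquad \mathcal G^{-1}=\mathcal G_0^{-1}-\frac{H}{1-h}\,mm^T. \tag{2.2}
$$

Writing $g=-\mathcal N^2dt^2+\gamma+G_{ij}(d\varphi_i+\omega^idt)(d\varphi_j+\omega^jdt)$, one has

$$
\mathcal N^{-2}=1+\frac{H}{1-h},\qquad (\mathcal G^{-1}d\mathcal G)^t{}_i=-\mathcal N^{-2}G_{ij}\,d\omega^j. \tag{2.3}
$$

By (2.2), the substitution $dy=dY-\frac{h}{1-h}m\,dr$ gives the Kerr-Schild form

$$
g=g_0+H\,l\otimes l,\qquad l=\lambda\cdot dY+r^2f\,dr, \tag{2.4}
$$

with $g_0$ flat. In every dimension $Hl$ solves Maxwell's equations, and $H$ the wave equation, on $g_0$ [15].

If $a_n=0$, put $\varrho=r\mu_n$ and $g_0=g_B+\varrho^2d\varphi_n^2$. The MPLC metric of [2] is

$$
\tilde g=\varrho^{\frac4{d-3}}\left(g_B+H\,l\otimes l\right)+\varrho^{-2}d\varphi_n^2. \tag{2.5}
$$

The single copies found in [2] are the first two cases of a general rule.

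**Proposition 1.** *For every $d\ge4$, $A=r^{4/(d-3)}Hl$ solves Maxwell's equations on the $M=0$ background of (2.5).*

*Proof.* Consider the expression

$$
r^{j}\varrho^{-1-j}\,\nabla_B^{\,\mu}\!\left[\varrho^{1+j}\,d(r^{-j}Hl)_{\mu\nu}\right]. \tag{2.6}
$$

For an integer $j\ge0$, its vanishing is Maxwell's equation on the flat space $g_B+\varrho^2d\Omega^2_{1+j}$. There $r^{-j}Hl$ is the single copy of the $(d+j)$-dimensional MP metric with the same nonzero spins, so (2.6) vanishes. At each point (2.6) is a polynomial in $j$, so it vanishes for all real $j$. On the background of (2.5), the volume element and two inverse metrics supply the weight $\varrho^{1-4/(d-3)}$. Taking $j=-4/(d-3)$ proves the claim. ∎

## III. Extending Buchdahl theorem to twisting Killing vectors

### A. Reciprocal metrics

Let a space $V$ of $k$ commuting Killing vectors have positive definite Gram matrix $G$, and let $D=d-k\ge3$. Write

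$$
g=g_D+G_{ab}(dz^a+\mathcal A^a)(dz^b+\mathcal A^b),\qquad g_E=(\det G)^{\frac1{D-2}}g_D,\qquad \mathcal P=(\det G)^{\frac1{D-2}}G .
$$

Set $\mathcal F^a=d\mathcal A^a$ and $Q=\mathcal P_{ab}\mathcal F^a_{\mu\nu}\mathcal F^{b\,\mu\nu}$, with contractions taken in $g_E$. The vacuum equations are the standard Kaluza-Klein system (see, e.g., [12]):

$$
d(\mathcal P_{ab}\star\mathcal F^b)=0,\qquad \nabla^\mu(G^{-1}\partial_\mu G)^a{}_b=\tfrac12\mathcal F^a_{\mu\nu}\mathcal F^{c\,\mu\nu}\mathcal P_{cb}, \tag{3.1}
$$

$$
\begin{aligned}
{\rm Ric}_{\mu\nu}={}&\tfrac14{\rm tr}(G^{-1}\partial_\mu G\,G^{-1}\partial_\nu G)+\frac{\partial_\mu\ln\det G\;\partial_\nu\ln\det G}{4(D-2)}\\
&+\tfrac12\mathcal P_{ab}\mathcal F^a_{\mu\rho}\mathcal F^b_\nu{}^{\rho}-\frac{Q\,g_{E\mu\nu}}{4(D-2)} .
\end{aligned}\tag{3.2}
$$

We call a vacuum metric $\tilde g$ *reciprocal to $g$ along $V$* if it has the same $g_E$ and has $\tilde G=G^{-1}$. No condition is placed on its gauge fields. For $k=1$ and vanishing gauge fields, this is (1.1).

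**Theorem 2.** *(i) If $\mathcal F^a=0$, a reciprocal exists.*

*(ii) If $D=4$, a reciprocal always exists locally, namely*

$$
\tilde g=(\det G)\,g_4+(G^{-1})^{ab}(d\chi_a+\mathcal B_a)(d\chi_b+\mathcal B_b),\qquad d\mathcal B_a=\pm\mathcal P_{ab}\star\mathcal F^b . \tag{3.3}
$$

*(iii) If $D\neq4$ and a reciprocal exists, then $Q=0$.*

*Proof.* Under $G\to G^{-1}$ we have $\mathcal P\to\mathcal P^{-1}$ and $G^{-1}\partial G\to-(G^{-1}\partial G)^T$. The first line of (3.2) is unchanged. This gives (i).

Part (ii) is the duality of [11,12]. It exchanges the Maxwell equation with the Bianchi identity. In four Lorentzian dimensions $\star$ preserves the Maxwell stress tensor and reverses the sign of $\mathcal F^a_{\mu\nu}\mathcal F^{b\,\mu\nu}$. Thus (3.2) is unchanged, and the second equation in (3.1) becomes minus its transpose.

For (iii), the second line of (3.2) must agree for the two metrics. Its trace is $(D-4)Q/[4(D-2)]$, so $\tilde Q=Q$. The trace of the second equation in (3.1) reads $\Box\ln\det G=Q/2$, so $\tilde Q=-Q$. ∎

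### B. Classification for Myers-Perry seeds

**Theorem 3.** *Let $V\ne0$ be a $k$-dimensional subspace of ${\rm span}(\partial_{\varphi_1},\dots,\partial_{\varphi_n})$. The MP metric has a reciprocal along $V$ on an open subset of the exterior, away from the axes, if and only if*

- *$d=k+4$, or*
- *$V$ is spanned by vectors $\partial_{\varphi_i}$ with $a_i=0$.*

*If all $a_i\neq0$, the possibilities are therefore exactly $(d,k)=(5,1),(6,2),(7,3)$.*

*Proof.* Sufficiency follows from Theorem 2(i) and (ii). Suppose that $d\ne k+4$ and that a reciprocal exists. Then $Q=0$ on an open set, and by analyticity throughout the exterior.

Rescale $(t,r)\to L(t,r)$ and let $L\to\infty$. Since $L^{-2}g$ tends to the flat metric, $Q=0$ there too. In flat space $\mathcal F^a$ has no time component, so $Q=0$ forces $\mathcal F^a=0$.

The flat connection form is the projection onto $V$ along ${\rm diag}(\rho_i^{-2})V^\perp$. Here $\rho_i$ are the radii of the rotation planes and $V^\perp$ is the Euclidean complement of $V$ in $\mathbb R^n$. Its curvature vanishes only if this projection is independent of the $\rho_i$. Then $V^\perp$ is invariant under all positive diagonal matrices, so $V={\rm span}(\partial_{\varphi_i}:i\in I)$ for some index set $I$.

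Return to the MP metric, and use $\varphi_i$ with $i\in I$ as fiber coordinates. From (2.1),

$$
\mathcal A^i=-Ma_ir^{1-d}\Big(dt-\sum_{j\notin I}a_j\mu_j^2d\varphi_j\Big)\big(1+O(r^{-1})\big),
$$

and the expansion may be differentiated. In an orthonormal frame the $dr\wedge dt$ component of $\mathcal F^i$ dominates the others by a factor of $r$. Contracting with $g_D$ gives

$$
G_{ij}\mathcal F^i_{\mu\nu}\mathcal F^{j\,\mu\nu}=-2(d-1)^2M^2r^{2-2d}\Big(\sum_{i\in I}a_i^2\mu_i^2+O(r^{-1})\Big).
$$

The left side is a positive multiple of $Q$, so $a_i=0$ for all $i\in I$. The last assertion follows from $k\le n$. ∎

Thus, for a single rotation, the restriction in [2] is necessary in every dimension except five.

## IV. New rotating black holes in five dimensions

### A. The reciprocal along an arbitrary Killing vector

Put $u=r^2$, $w=\mu_1^2=\sin^2\theta$, $\bar w=1-w$, and

$$
v=a_1^2\bar w+a_2^2w,\qquad \Sigma=u+v=R_1\bar w+R_2w,\qquad \Delta=R_1R_2-Mu,\qquad \delta=a_1^2-a_2^2 .
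$$

Then

$$
H=\frac M\Sigma,\qquad \gamma=\Sigma\left(\frac{du^2}{4\Delta}+\frac{dw^2}{4w\bar w}\right),\qquad -\det\mathcal G=\Delta w\bar w .
$$

We need a matrix potential of the kind introduced in [16]. With $q=(\delta w\bar w,\;a_1\bar w,\;-a_2w)$, define

$$
\Omega={\rm diag}(0,-R_2\bar w,R_1w)+M\begin{pmatrix}w&-a_1w^2&a_2\bar w^2\\0&-w&0\\0&0&-w\end{pmatrix}-\frac M\Sigma\,q\lambda^T . \tag{4.1}
$$

It satisfies

$$
\partial_w\Omega=\Delta\,\mathcal G^{-1}\partial_u\mathcal G,\qquad \partial_u\Omega=-w\bar w\,\mathcal G^{-1}\partial_w\mathcal G . \tag{4.2}
$$

To verify the first equation, set $p=R_1R_2m$. Equation (2.2) gives $\Delta\mathcal G^{-1}\partial_u\mathcal G={\rm diag}(0,R_2,R_1)+MT$, where

$$
T=-u\,{\rm diag}(0,R_1^{-1},R_2^{-1})+p\left[\frac{\lambda^T}{\Sigma^2}-\frac1\Sigma\Big(0,\frac{a_1w}{R_1},\frac{a_2\bar w}{R_2}\Big)\right].
$$

Use $\partial_w\Sigma=-\delta$ and $(p+\delta q)/\Sigma^2+\partial_wq/\Sigma=(1,0,0)$. The three columns of $T+\partial_w(q\lambda^T/\Sigma)$ are then $(1,0,0)$, $(-2a_1w,-1,0)$ and $(-2a_2\bar w,0,-1)$, as required.

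The second equation, multiplied by $\mathcal G$, follows from $\partial_u\Omega={\rm diag}(0,-\bar w,w)+Mq\lambda^T/\Sigma^2$ and

$$
\lambda\cdot q=0,\qquad -\frac{\mathcal Gq}{w\bar w}=\Sigma\,\partial_w\lambda+\delta\lambda=(\delta,-a_1R_1,a_2R_2). \tag{4.3}
$$

Now let $\xi=\xi^a\partial_{y^a}$ have constant components and norm $N=g(\xi,\xi)>0$. The dual field in (3.3) is $N^{3/2}\star_4\mathcal F=\pm\star_5(\xi^\flat\wedge d\xi^\flat)$. On the Killing block, the Hodge dual of $\mathcal Gx\wedge\mathcal Gx'$ is $\pm\sqrt{-\det\mathcal G}\,(x\times x')\cdot dy$. Moreover, (4.2) says that $d\Omega=\sqrt{-\det\mathcal G}\,\star_2\mathcal G^{-1}d\mathcal G$. The dual field is therefore $\pm(\xi\times d\Omega\,\xi)_a\wedge dy^a$, and Theorem 2 gives the vacuum metric

$$
\tilde g=Ng-\xi^\flat\otimes\xi^\flat+\frac{(d\chi+\mathcal B)^2}{N},\qquad \mathcal B=(\xi\times\Omega\xi)\cdot dy . \tag{4.4}
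$$

The first two terms, and $\mathcal B$, are defined on the local quotient by $\xi$. For $a_2=0$ and $\xi=\partial_{\varphi_2}$ we have $\mathcal B=0$, and (4.4) is the MPLC metric.

### B. A regular family

The singularity of (2.5) lies at the zeros of the Killing vector. On $S^3$, however, a generic rotation has no zeros. Take

$$
\xi=\alpha\,\partial_{\varphi_1}+\beta\,\partial_{\varphi_2},\qquad \nu=\alpha a_1w+\beta a_2\bar w,\qquad N=\alpha^2R_1w+\beta^2R_2\bar w+\frac{M\nu^2}{\Sigma},
$$

and assume

$$
M>(|a_1|+|a_2|)^2,\qquad c:=-M\alpha\beta(\alpha a_1+\beta a_2)\neq0 . \tag{4.5}
$$

The function $\chi=-M(\beta^2a_2\varphi_1+\alpha^2a_1\varphi_2)$ obeys $d\chi(\xi)=c$, so it can serve as the fiber coordinate. This places (4.4) on the manifold of the seed:

$$
\boxed{\;\tilde g=Ng-\xi^\flat\otimes\xi^\flat+\frac{\eta\otimes\eta}{N}\;} \tag{4.6}
$$

Here $\eta=d\chi+\mathcal B$, and substituting (4.1) gives

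$$
\begin{aligned}
\eta={}&\Big[\alpha\beta(R_1w+R_2\bar w)-\frac{M\nu}{\Sigma}(\alpha a_2w+\beta a_1\bar w)\Big]dt\\
&-M\beta\Big(\beta a_2+\frac{\nu R_2}{\Sigma}\Big)w\,d\varphi_1-M\alpha\Big(\alpha a_1+\frac{\nu R_1}{\Sigma}\Big)\bar w\,d\varphi_2 .
\end{aligned}\tag{4.7}
$$

Both angles have period $2\pi$, and $\eta(\xi)=c$.

**Theorem 4.** *Under (4.5), the metric (4.6) has the following properties.*

*(i) It extends to an analytic Lorentzian vacuum metric on $\mathbb R\times(0,\infty)\times S^3$. In particular, both axes are free of curvature and conical singularities.*

*(ii) The hypersurface $r=r_+$ is a Killing horizon and is the event horizon of the end $r\to\infty$. Its surface gravity equals that of the seed, and its area is $2\pi^2|c|Mr_+$.*

*(iii) The exterior is globally hyperbolic, and the level sets of $t$ are Cauchy surfaces. A causal geodesic that stays in $r\ge r_++\epsilon$, for some $\epsilon>0$, is complete.*

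*(iv) Every curvature scalar of degree $s$ in the Riemann tensor is $O(r^{-4s})$, uniformly on $S^3$.*

*(v) With Newton's constant equal to one, the Komar angular momenta are*

$$
\tilde J_1=-\frac\pi4|c|\,\frac\beta\alpha\,Ma_2,\qquad \tilde J_2=-\frac\pi4|c|\,\frac\alpha\beta\,Ma_1 .
$$

*Proof of (i).* Contracting (4.7) with $m$ gives

$$
\eta(m)=e(r)-\frac{\alpha\beta\,\Sigma\Delta}{R_1R_2},\qquad e=\alpha\beta(R_1+R_2-M)-Ma_1a_2\Big(\frac{\alpha^2}{R_2}+\frac{\beta^2}{R_1}\Big). \tag{4.8}
$$

Introduce ingoing coordinates by

$$
dy=dY-\frac{Mu}{\Delta}\Big(m-\frac ec\,\xi\Big)dr .
$$

They differ from those of (2.4) by a shift along $\xi$, which does not affect $Ng-\xi^\flat\otimes\xi^\flat$. That tensor is analytic for $r>0$, because (2.4) is. By (4.8),

$$
\eta=\eta_a\,dY^a+\frac{M\alpha\beta\,u\Sigma}{R_1R_2}\,dr .
$$

This is analytic too, since $w$, $w\,d\varphi_1$ and $\bar w\,d\varphi_2$ are analytic on $S^3$.

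We have $N>0$ everywhere. The tensor $Ng-\xi^\flat\otimes\xi^\flat$ has kernel $\xi$ and is Lorentzian transverse to it, while $\eta(\xi)\ne0$. Hence $\tilde g$ is analytic and Lorentzian. Its Ricci tensor vanishes on an open set by (4.4), and therefore everywhere.

*Proof of (ii).* The seed horizon is generated by $K=m(r_+)$. Put $\tilde K=K-e(r_+)\xi/c$. By (2.2) and (4.8), both $g(K,\xi)$ and $\eta(\tilde K)$ are $O(\Delta)$. Thus

$$
\tilde g(\tilde K,\tilde K)=Ng(K,K)+O(\Delta^2),\qquad \tilde g^{rr}=g^{rr}/N .
$$

So $r=r_+$ is a Killing horizon, and $N$ cancels from $\kappa^2=\lim g^{rr}(\partial_r|K|^2)^2/(-4|K|^2)$.

The causal vectors of $g$ and $\tilde g$ have the same projections along $\xi$. As in the seed, future causal curves can therefore reach arbitrarily large $r$ from $r>r_+$, but not from $r\le r_+$.

On a horizon section, the two-dimensional area transverse to $\xi$ is multiplied by $N$. The length of $\xi$ changes from $N^{1/2}$ to $|c|N^{-1/2}$. The seed area $2\pi^2Mr_+$ is thus multiplied by $|c|$.

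*Proof of (iii).* Let $Z=\partial_t-\omega^i\partial_{\varphi_i}$. The $\tilde g$-normal to the slices of constant $t$ is $\tilde Z=Z-\eta(Z)\xi/c$, and its norm is $-N\mathcal N^2<0$. Hence $t$ is a time function. Along a causal curve,

$$
\Big(\frac{dr}{dt}\Big)^2\le\frac{\mathcal N^2\Delta}{u\Sigma}=\frac{\Delta^2}{u(\Sigma\Delta+MR_1R_2)}\le C\min\{1,(r-r_+)^2\}.
$$

During a finite interval of $t$, the curve stays in a compact subset of $(r_+,\infty)\times S^3$, where its coordinate speed is bounded. Every inextendible causal curve of the exterior therefore meets every slice.

For a causal geodesic, the momenta $P_t,P_{\varphi_1},P_{\varphi_2}$ are conserved. Since $\eta(Z)=O(r^2)$, we have $P(\tilde Z)=O(r^2)$ on $r\ge r_++\epsilon$. Also $N\ge\min(\alpha^2,\beta^2)r^2$. Consequently the affine derivative of $r$ satisfies

$$
\dot r^2\le\frac{P(\tilde Z)^2\,\Delta}{N^2\mathcal N^2\,u\Sigma}=O(1).
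$$

On a finite affine interval, both $r$ and $P(\tilde Z)$ are bounded. The tangent vector then stays in a compact subset of the tangent bundle, and the geodesic extends.

*Proof of (iv).* The curvature of (4.6) depends only on $Ng-\xi^\flat\otimes\xi^\flat$, $N$ and $d\eta$, which are local expressions in $(g,\xi)$. Rescaling $g$ by $L^2$ at fixed $\xi$ rescales the local geometry of $\tilde g$ by $L^4$. A scalar of degree $s$ at radius $r$ therefore equals $r^{-4s}$ times its value at radius $1$ for the parameters $(M/r^2,a_i/r)$.

That value is continuous in the parameters and in the point of $S^3$, including at $M=a_i=0$, because $N$ stays positive. Compactness of $S^3$ gives the uniform bound.

*Proof of (v).* For a rotation $X$, the Komar integral of the seed is

$$
J(X)=\frac\pi4\int_0^1\Delta\,\mathcal N^{-2}G_{ij}X^i\partial_u\omega^j\,dw .
$$

By (2.3) and (4.2), $J(\partial_{\varphi_i})=-\frac\pi4[\Omega^t{}_i]_0^1=\pi Ma_i/4$.

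Set $\zeta=\xi^\flat/N$ and $\phi=\beta\varphi_1-\alpha\varphi_2$. The torus parts of $g$ and $\tilde g$ have the form

$$
N\zeta^2+U(d\phi+\omega^\phi dt)^2,\qquad \eta^2/N+NU(d\phi+\omega^\phi dt)^2 .
$$

In the Komar integral of $\tilde g$, the factor $\Delta$ becomes $|c|\Delta$ and $\mathcal N^2$ becomes $N\mathcal N^2$. The terms containing $U$ thus contribute equally to $J$ and $\tilde J/|c|$. What remains is

$$
\frac{\tilde J(X)}{|c|}-J(X)=\frac\pi4\int_0^1\big[\eta(X)\tilde E-\zeta(X)E\big]dw,
$$

$$
E=\frac{\Delta N}{\mathcal N^2}\,d\zeta(\partial_u,Z),\qquad \tilde E=\frac{\Delta}{N^2\mathcal N^2}\,d\eta(\partial_u,Z).
$$

The function $E$ is the integrand of $J(\xi)$, so $E=-\partial_w(\Omega\xi)^t$. By (4.4) this means $d\phi(X)E=-\partial_w\eta(X)$, which is one component of $d\eta=\pm N^{3/2}\star_4d\zeta$. Because $\star_4^2=-1$, the inverse relation has the opposite sign: $d\phi(X)\tilde E=\partial_w\zeta(X)$. Therefore

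$$
\frac{\tilde J(X)}{|c|}-J(X)=\frac{\pi}{4\,d\phi(X)}\big[\eta(X)\zeta(X)\big]_{w=0}^{w=1}.
$$

The vector $X=\partial_{\varphi_1}$ vanishes at $w=0$ and equals $\xi/\alpha$ at $w=1$, so the right side is $\pi c/(4\alpha^2\beta)$. For $X=\partial_{\varphi_2}$ it is $\pi c/(4\alpha\beta^2)$. Inserting the value of $c$ gives (v). ∎

For $a_2=0$, $a_1\ne0$ and $\beta=1$, the limit $\alpha\to0$ of (4.4) is the MPLC metric. That singular solution is thus a local limit of regular black holes.

The new metrics lie outside the orbit of MP under the $SL(3,\mathbb R)$ of the rotational torus. At a fixed interior angle, the Gram determinant of the torus is $\det\tilde G=c^2\det G/N\asymp r^2$. On that orbit it is $\asymp r^4$ for MP itself and $\asymp r^{-2}$ for its Ehlers transforms, by Eqs. (2.21) and (2.22) of [9]. In all these cases $r^2$ is comparable to the Weyl radius, so the comparison is invariant.

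### C. Kerr-Schild form and double copy

The Kerr-Schild form survives the transformation when $l(\xi)=0$. For $(a_1,a_2)\neq(0,0)$ this fixes $\xi$ up to scale:

$$
\xi_*=a_1a_2\,\partial_t+a_2\,\partial_{\varphi_1}+a_1\,\partial_{\varphi_2},\qquad N=uv .
$$

This is the Killing vector singled out by the separable coordinates of [17].

**Theorem 5.** *The reciprocal along $\xi_*$ is*

$$
\tilde g=\tilde g_0+\frac{Muv}{\Sigma}\,l\otimes l,\qquad \tilde g_0=uv\,g_0-\xi_*^\flat\otimes\xi_*^\flat+\frac{(d\chi+\mathcal B_*)^2}{uv}, \tag{4.9}
$$

$$
\mathcal B_*=a_1a_2\big[(R_1w+R_2\bar w)\,dY^t-a_1R_1w\,dY^1-a_2R_2\bar w\,dY^2\big].
$$

*(i) The background $\tilde g_0$ is a vacuum metric independent of $M$, and $l$ is null and geodesic.*

*(ii) The potential $A=(Mu/\Sigma)\,l$ solves Maxwell's equations on $\tilde g_0$ and on $\tilde g$. The function $H=M/\Sigma$ solves the wave equation on $\tilde g_0$.*

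*(iii) For parameters outside a proper algebraic subset, $\tilde g$ is not of type II or more special [18] on an open dense set.*

*Proof of (i).* Equation (4.1) gives

$$
\Omega\xi_*=(0,-a_2R_2\bar w,a_1R_1w)+M\big[(a_1a_2,0,0)-w\xi_*\big].
$$

Up to a constant one-form, $\mathcal B$ therefore has the components of $\mathcal B_*$. Since $\mathcal B_*(m)=a_1a_2u$ depends only on $r$, passing from $y$ to $Y$ changes it by an exact form. Both terms are absorbed in $\chi$.

Also $\xi_*^\flat=g_0(\xi_*,\cdot)$, so (4.9) follows, and $\tilde g_0$ is its $M=0$ member. Null geodesics orthogonal to the fibers project to null geodesics of the quotient, and conversely. The quotient metric changes only by a conformal factor, so $l$ remains null and geodesic.

*Proof of (ii).* The one-forms

$$
\vartheta_1=\lambda\cdot dy,\qquad \vartheta_2=\delta\,dt-a_1R_1d\varphi_1+a_2R_2d\varphi_2
$$

annihilate $\xi_*$. By (2.2) and (4.3), the quotient metric of the seed is

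$$
g_4=-\frac{\Delta}{u\Sigma}\vartheta_1^2+\frac{w\bar w}{v\Sigma}\vartheta_2^2+\gamma .
$$

Put $\sigma_1=du\wedge\vartheta_1$ and $\sigma_2=dw\wedge\vartheta_2$. With a suitable orientation, $\star\sigma_1=\sqrt{u/v}\,\sigma_2$ and $\star\sigma_2=-\sqrt{v/u}\,\sigma_1$. Using $d\vartheta_1=dw\wedge(\vartheta_2-\delta\vartheta_1)/\Sigma$, we find

$$
d\Big(\frac{u\vartheta_1}\Sigma\Big)=\frac{v\sigma_1+u\sigma_2}{\Sigma^2},\qquad d\Big(\frac{\vartheta_1}\Sigma\Big)=\frac{\sigma_2-\sigma_1}{\Sigma^2},\qquad d\mathcal B=a_1a_2(\sigma_1+\sigma_2).
$$

For a potential $A$ defined on the quotient, Maxwell's equations on $\tilde g$ are

$$
d(N^{-1/2}\star dA)=0,\qquad \star dA\wedge d\mathcal B=0 .
$$

For $A=u\vartheta_1/\Sigma$ we get $N^{-1/2}\star dA=d(\vartheta_1/\Sigma)$, which is closed. Its product with $\sigma_1+\sigma_2$ vanishes, so both equations hold.

Finally, $u\vartheta_1/\Sigma=ul/\Sigma-u^2dr/\Delta$, so $ul/\Sigma$ is a solution for every $M$, including $M=0$. On $\xi_*$-invariant functions $\tilde\Box_0=N^{-1}\Box_0$, which proves the statement about $H$.

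*Proof of (iii).* We use the Weyl operator $\mathsf C$ on bivectors [19]. For type II or more special, it is block triangular in the boost-weight grading, with diagonal blocks of sizes $3,4,3$. The two blocks of size $3$ are mutually adjoint. Hence $\mathsf C$ has at most seven distinct eigenvalues.

Write $a_2=\varepsilon a_1$ and rescale $\xi_*$ to $(\varepsilon a_1,\varepsilon,1)$. At $a_1=\varepsilon=0$ the metric is diagonal. With $x=M/r^2$ and $b=\sqrt{1-x}$, its base is $r^2\cos^2\theta\,(dr^2/b^2+r^2d\theta^2)$, and its warp factors are

$$
h_t=br\cos\theta,\qquad h_\varphi=r^2\sin\theta\cos\theta,\qquad h_\chi=(r\cos\theta)^{-1}.
$$

The operator $\mathsf C$ is block diagonal. Its blocks are the Gaussian curvature of the base, the three numbers $-\nabla\ln h_a\cdot\nabla\ln h_{a'}$ with $a\ne a'$, and the three matrices $-{\rm Hess}(h_a)/h_a$.

Use the unit $(r^4\cos^2\theta)^{-1}$, and put $\tau=\tan\theta$ and $S=1+\tau^2$. The four scalar blocks are $S-2x$, $-S$, $S$ and $S-2x$. The three matrices ${\rm Hess}(h_a)/h_a$ are

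$$
\begin{pmatrix}\tau^2-1&2b\tau\\2b\tau&1-\tau^2\end{pmatrix},\quad
\begin{pmatrix}\tau^2-1+2x&2b\tau\\2b\tau&1-\tau^2-4x\end{pmatrix},\quad
\begin{pmatrix}3-4x-\tau^2&-4b\tau\\-4b\tau&3\tau^2-1+2x\end{pmatrix}.
$$

At $\tau=1$ and $x=1/2$, there are nine distinct eigenvalues:

$$
1,\qquad \pm2,\qquad \pm\sqrt2,\qquad \tfrac12(1\pm\sqrt{17}),\qquad \tfrac12(-3\pm\sqrt{41}).
$$

The number of distinct eigenvalues is the rank of the matrix $({\rm tr}\,\mathsf C^{i+j})_{0\le i,j\le 9}$. Its minors are rational in $(M,a_1,\varepsilon,u,w)$. One minor of order nine is nonzero at the point above, and hence generically. ∎

The same argument applies within $\varepsilon=0$. It confirms, for generic five-dimensional MPLC metrics, the algebraic type anticipated in [2]. Algebraically general vacuum Kerr-Schild metrics on curved four-dimensional backgrounds go back at least to [20].

## V. Fully rotating seeds in six and seven dimensions

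For $d=6,7$, Theorem 3 allows $V$ to be the whole rotational algebra, with $\mathcal F^i=d\omega^i\wedge dt$. We now integrate (3.3).

Let $\varpi$ be the volume form of the unit $S^{d-2}$ with the azimuths removed, and choose one-forms $s_i$ with $ds_i=\mu_i^2\varpi$. Explicitly,

$$
\begin{aligned}
d=6:&\quad \varpi=-\mu_1d\mu_1\wedge d\mu_0,\qquad s_1=-\tfrac14\mu_1^4\,d\mu_0,\qquad s_2=\tfrac14\mu_2^4\,d\mu_0,\\
d=7:&\quad \varpi=\mu_1\mu_2\,d\mu_1\wedge d\mu_2,\qquad s_i=\tfrac14\mu_i^4\,\mu_{i+1}d\mu_{i+1}\quad(i\bmod 3).
\end{aligned}
$$

The vector field $W=\sum_j\mu_j\big[(R_jf)^{-1}-1\big]\partial_{\mu_j}$ is tangent to $\sum\mu_j^2=1$.

**Theorem 6.** *For $d=6,7$ and arbitrary $a_i$, the following metric is Ricci flat:*

$$
\begin{aligned}
\tilde g&=\det G\,\big(-\mathcal N^2dt^2+\gamma\big)+(G^{-1})^{ij}(d\chi_i+\mathcal B_i)(d\chi_j+\mathcal B_j),\\
\mathcal B_i&=Ma_i\big[\mu_i^2\,\iota_W\varpi+(d-1)s_i\big].
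\end{aligned}\tag{5.1}
$$

*Proof.* By (2.3), the closed two-form $\mathcal P_{ij}\star\mathcal F^j$ equals $\pm\iota_{I_i}{\rm vol}$. Here $I_i$ is the $\gamma$-dual of $(\mathcal G^{-1}d\mathcal G)^t{}_i$, and

$$
{\rm vol}=\sqrt{-\det\mathcal G}\;{\rm vol}_\gamma=\frac{Mr}{H}\,dr\wedge\varpi .
$$

Since $m$ and $h$ depend only on $r$, (2.2) shows that the angular part of $(\mathcal G^{-1}d\mathcal G)^t{}_i$ is $a_i\mu_i^2\,dH$.

Put $f_2=\sum\mu_j^2/R_j^2$. On the constraint surface with metric $\sum R_jd\mu_j^2$,

$$
({\rm grad}\ln f)^j=\frac{2\mu_j}{R_j^2f}-\frac{2\mu_jf_2}{R_jf^2}=-\frac1r\,\partial_rW^j .
$$

The angular part of $(Mr/H)I_i$ is therefore $Ma_i\mu_i^2\,\partial_rW$. It follows that

$$
\iota_{I_i}{\rm vol}+d\big(Ma_i\mu_i^2\,\iota_W\varpi\big)
$$

has no $dr$ component. Being closed, it is independent of $r$.

As $r\to\infty$, we have $W\to0$ and $\omega^i\sim-Ma_ir^{1-d}$. By (2.3) the form above equals $-(d-1)Ma_i\mu_i^2\varpi$. Hence $d\mathcal B_i=-\iota_{I_i}{\rm vol}$, and Theorem 2(ii) applies. ∎

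The metrics (5.1) are static. The spins of the seed reappear as twists of the fibers.

## VI. Further comments

The classification shows that the vanishing spin required in [2] can be dispensed with exactly when the quotient is four-dimensional. In five dimensions, the freedom to choose the Killing vector also removes the singular axis, without creating the singular end of the swirling geometries.

These results have definite limits. Theorem 3 concerns reciprocals as defined in Section III. It does not exclude other transformations, such as the inversion used in [5], or fully rotating Levi-Civita-type black holes in $d\ge8$ obtained by other means.

The regular family (4.6) is neither asymptotically flat nor asymptotic to the static Levi-Civita metric. It approaches locally the reciprocal of Minkowski space along the same $\xi$, which reduces to the Levi-Civita background when $\alpha=0$.

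For $a_1a_2\neq0$, the Kerr-Schild metric (4.9) has $N>0$ and finite curvature scalars for all $r>0$. However, $\xi_*$ has a time component, so Theorem 4 does not apply, and we do not claim that (4.9) is free of Misner strings or closed timelike curves. Likewise, we claim no regularity for (5.1) on the axes, where $\det G=0$.

Natural next steps are a first law for (4.6) and the application of the same transformation to seeds with several horizons.
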